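# Disorder-induced solid and two Bose glasses in the Bose-Hubbard model with cavity-mediated long-range interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations on small lattices indicate that disordered bosons in an optical cavity form two Bose glasses, only one of which has checkerboard order. We prove this in the thermodynamic limit, at zero temperature, unit filling and small nonzero hopping, in every dimension and with no occupation cutoff. The ground state has no condensate, and checkerboard order sets in at a sharp value of the cavity coupling. We determine the limit of this threshold as the hopping tends to zero, together with the compressibilities of the two glasses. The threshold is not monotone in the disorder, which can lower it by almost a factor of two. A random potential therefore turns a Mott insulator into a compressible crystal before melting it into a Bose glass.

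## I. Introduction

Ultracold atoms make it possible to vary randomness and interactions separately. Speckle light supplies a random potential [1], and an optical cavity supplies an interaction of infinite range that favors a checkerboard pattern [2]. Each ingredient adds phases to the Bose-Hubbard model (BHM). Disorder produces the Bose glass (BG) next to the Mott insulator (MI) [3]. The cavity produces a density wave (DW) and a supersolid. At unit filling and zero hopping, the clean DW appears when the cavity coupling exceeds half the on-site repulsion [4].

Zhang and Rieger [5] combined the two ingredients in quantum Monte Carlo simulations on lattices of up to $16\times16$ sites. Besides the BG they found a disordered solid (DS), which is a compressible insulator with checkerboard order. They later treated hard-core bosons in the same way [6]. Related effects are the glass generated by an incommensurate cavity [7] and the lowering of the ordering threshold of fermions by a random light-matter coupling [8]. We know of no published proof that the model of Ref. [5] has two glasses, and of no formula for the boundary between them.

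The obstacle is that the cavity amplifies the response to an arbitrarily weak staggered potential. If that response diverged in the gapless glass, every cavity coupling would order it. Energy estimates with errors of the size of the hopping cannot exclude this.

In this paper we prove that the staggered response is finite and close to its atomic value, and we deduce the phase diagram at small hopping. The proof builds on three groups of earlier ideas.

- Our correlation inequalities rest on Lee-Yang theory [9] and stable polynomials [10,11]. These tools have been applied to particle systems [12], and recently to quantum gaps and correlation bounds [13]. Lemma 1 adapts them to bosons.
- We derive decay from a local Ward identity, in the spirit of Ref. [14], and run a multiscale analysis of the kind used for Anderson localization [15] and random quantum spins [16].
- We remove the cavity by an approximating Hamiltonian [17], and bound long-range order by the response to a source [18].

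Section II defines the model and Sec. III the phases. Section IV states and proves the phase diagram. Section V compares it with the simulations.

## II. Hamiltonian

We place $N$ bosons on a periodic $d$-dimensional cubic lattice of even side $L$ and volume $V=L^d$. The Hamiltonian is

$$H=K_0-\frac{U_l}{V}D^2,\qquad D=\sum_{x\ \rm even}n_x-\sum_{x\ \rm odd}n_x, \tag{1}$$

$$K_0=-t\sum_{\langle xy\rangle}(a_x^\dagger a_y+a_y^\dagger a_x)+\sum_x\Big[\frac U2n_x(n_x-1)+\varepsilon_xn_x\Big].$$

Here $t$ is the hopping, $U$ the on-site repulsion and $U_l$ the cavity coupling, all positive. The $\varepsilon_x$ are independent and uniform on $[-\Delta,\Delta]$. For $d=2$ this is the cavity model of Ref. [5], where $U$ is called $U_s$.

The proof uses a short-range model on Fock space with a source $\lambda$:

$$K=-\sum_{\langle xy\rangle}t_{xy}(a_x^\dagger a_y+a_y^\dagger a_x)+\sum_x\Big[\frac U2n_x(n_x-1)-\nu_xn_x-\lambda(a_x+a_x^\dagger)\Big]. \tag{2}$$

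We allow any finite graph with degrees at most $2d$, and any $0\le t_{xy}\le t\le1$, $|\nu_x|\le\nu_{\max}$ and $0\le\lambda\le1$. For $\lambda>0$ the Perron-Frobenius theorem gives a unique ground state $\Psi$, with energy $E$ and positive amplitudes in the occupation basis. Constants $C$ may depend on $d,U,\Delta,\nu_{\max}$, but never on the graph, $t$ or $\lambda$.

Every ground state of $K$ satisfies $\langle a_x^\dagger[K,a_x]\rangle\ge0$, that is,

$$U\langle n_x(n_x-1)\rangle\le\nu_x\langle n_x\rangle+\sum_yt_{xy}\langle a_x^\dagger a_y\rangle+\lambda\langle a_x^\dagger\rangle .$$

Apply Cauchy-Schwarz, first at a site of maximal density and then at any site. This gives

$$\langle n_x^2\rangle\le C. \tag{3}$$

In particular, deleting a bond changes $E$ by at most $Ct$.

## III. Phases and order parameters

Diagonal order in the ground state of $H$ is measured by the normalized structure factor

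$$S=\langle D^2\rangle/V^2 .$$

Off-diagonal order is measured by the condensate density $n_c$, the largest eigenvalue of the matrix $\langle a_x^\dagger a_y\rangle/V$. Reference [5] uses winding numbers for this purpose instead.

Let $e(\rho)$ be the limiting ground state energy per site as $N/V\to\rho$, and set

$$\delta^2e(r)=e(1+r)+e(1-r)-2e(1).$$

There is a charge gap if $\liminf_{r\downarrow0}\delta^2e(r)/r>0$. The compressibility $\kappa$ is the limit of $r^2/\delta^2e(r)$ as $r\downarrow0$. Our estimates of $\kappa$ refer to all limit points of this ratio.

| Phase | $n_c$ | $S$ | Charge gap |
|---|---|---|---|
| MI | 0 | 0 | yes |
| DW | 0 | $>0$ | yes |
| BG | 0 | 0 | no |
| DS | 0 | $>0$ | no |

## IV. Ground state phase diagram

Call $0,U,2U,\dots$ the *steps*. An isolated site at chemical potential $\nu$ holds $n(\nu)$ bosons, where $n(\nu)$ counts the steps below $\nu$. Its mean density is

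$$\bar\rho(\mu)=\frac1{2\Delta}\int_{\mu-\Delta}^{\mu+\Delta}n(\nu)\,d\nu .$$

We call the interval of integration the *window* of $\mu$. Let $\bar\mu$ be the inverse of $\bar\rho$, defined away from plateaus, and put

$$F(m)=\frac12\int_0^{|m|}[\bar\mu(1+r)-\bar\mu(1-r)]\,dr,\qquad U_c^0=\inf_{0<m\le1}\frac{F(m)}{m^2}. \tag{4}$$

Section IV E shows that

$$U_c^0=\begin{cases}U/2,&0<\Delta<U/2,\\ \Delta/2,&U/2<\Delta\le U.\end{cases} \tag{5}$$

**Theorem.** *Fix $d\ge1$, $U>0$ and $\bar U>0$. Fix $\Delta$ with $Uj(j-1)/4<\Delta<Uj(j+1)/4$ for some integer $j\ge1$. For all sufficiently small $t>0$ and each $U_l\in(0,\bar U]$, the limit $e(\rho)$ exists almost surely for $\rho$ near 1 and is nonrandom. At $N=V\to\infty$, almost surely:*

*(a) $n_c\to0$.*

*(b) There is a threshold $U_c(t)$ such that $S\to0$ if $U_l<U_c(t)$, and $\liminf S>0$ if $U_l>U_c(t)$. Moreover $U_c(t)\to U_c^0$ as $t\to0$.*

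*If $U_l$ is also fixed, the following hold for sufficiently small $t>0$, with $o(1)$ referring to $t\to0$:*

*(c) For $\Delta<U/2$ and $U_l\ne U/2$ there is a charge gap. For $\Delta>U/2$ there is none.*

*(d) For $\Delta>U/2$ and $U_l<U_c^0$, the system is a BG with $\kappa=j/(2\Delta)+o(1)$.*

*(e) For $U/2<\Delta<2U_l<U$, the system is a DS, $S$ converges, and*

$$\lim_{L\to\infty}\sqrt S=\frac{2\Delta-U}{4(\Delta-U_l)}+o(1),\qquad \kappa=\frac1{2\Delta}+o(1).$$

For $U/4<U_l<U/2$, increasing disorder thus produces the sequence

$$\text{MI}\ \ (\Delta<U/2)\ \longrightarrow\ \text{DS}\ \ (U/2<\Delta<2U_l)\ \longrightarrow\ \text{BG}\ \ (2U_l<\Delta\le U).$$

Sections IV A–C treat the short-range model (2). Sections IV D–E return to the cavity.

### A. Correlation inequalities

Let $\lambda>0$ and $\phi_x=\langle a_x\rangle\in(0,C]$. Write $O(\tau)=e^{\tau K}Oe^{-\tau K}$ and $\hat O=O-\langle O\rangle$. Products are time ordered, with any fixed order at equal times. For $X=(x,\tau,\pm)$ define

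$$B_{(x,\tau,+)}=a_x(\tau)-\phi_x,\qquad B_{(x,\tau,-)}=\phi_x-a_x^\dagger(\tau).$$

A real polynomial is *stable* if it has no zero with all variables in the open upper half-plane. We use three known facts.

- **(S1)** Real specializations and locally uniform polynomial limits of stable polynomials are stable or zero (Hurwitz's theorem).
- **(S2)** For $b>0$ and $0<q\le1$, the map $\zeta^n\mapsto b^nq^{n^2}\zeta^n$, acting on one variable, preserves stability. This is Laguerre's multiplier sequence, extended to several variables by Ref. [10].
- **(S3)** If $Z$ is stable and affine in each variable, then $\partial_1Z\,\partial_2Z-Z\,\partial_1\partial_2Z\ge0$ at all real points [11, Theorem 5.6].

**Lemma 1.** *The polynomial $Z(z)=\langle\prod_i(1+z_iB_{X_i})\rangle$ is stable.*

*Proof.* Represent $a_x^\dagger$ by $\zeta_x$ and $a_x$ by $\partial_x=\partial/\partial\zeta_x$. Let $\mathcal S$ be the closure of the stable polynomials in $(\zeta,z)$ that are affine in each $z_i$, taken in Fock norm for each coefficient in $z$. Split $K$ into three semibounded parts.

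The first part is the hopping plus $2dN$. Its semigroup is a linear substitution of the $\zeta_x$ with nonnegative coefficients.

The second is $N-\lambda\sum_x(a_x+a_x^\dagger)$. Its semigroup at time $s$ is a constant times $\prod_xe^{\alpha\zeta_x}e^{-sn_x}e^{\alpha\partial_x}$, with $\alpha=\lambda(1-e^{-s})$. The factors are a real translation, a positive dilation, and multiplication by the limit of $(1+\alpha\zeta_x/n)^n$.

The third part is diagonal, and its semigroup is covered by (S2). All three semigroups preserve $\mathcal S$, so $e^{-sK}$ does too, by the Trotter formula.

Now let $z_i$ be a new variable. The factor $1-z_i(\zeta_x-\phi_x)$ is stable. If $f$ is stable, so is

$$f+z_i(\partial_x-\phi_x)f=z_if\,\big(z_i^{-1}-\phi_x+\partial_xf/f\big),$$

because ${\rm Im}(\partial_xf/f)\le0$ in the upper half-planes. These two operations extend to vectors of $\mathcal S$ in the domain of $N$: apply $e^{-\epsilon N}$ first and let $\epsilon\to0$.

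Start from the vacuum. Apply $e^{-\beta K}$, then the insertions separated by their time evolutions, then $e^{-\beta K}$, and set $\zeta=0$. After normalization the result tends to $Z$ as $\beta\to\infty$, since $\Psi$ overlaps the vacuum. As $Z(0)=1$, (S1) proves the claim. Equal times follow by continuity. ∎

Write $G_{12}=-\langle B_{X_1}B_{X_2}\rangle$, and let $M_{123}$ and $M_{1234}$ be the third and fourth moments of the $B$'s.

**Lemma 2.** *We have $G_{12}\ge0$ and $M_{123}^2\le4G_{12}G_{13}G_{23}$. With $s^2=(G_{13}+G_{14})(G_{23}+G_{24})$,*

$$|M_{1234}-G_{12}G_{34}|\le3s\sqrt{G_{12}G_{34}}+3s^2 .$$

*Proof.* Apply (S3) at $z_1=z_2=0$. Two variables give $G_{12}\ge0$. Three give $G_{13}G_{23}z_3^2-M_{123}z_3+G_{12}\ge0$, and the discriminant yields the second claim.

With four variables, average (S3) over $\pm(z_3,z_4)$. Take $|z_3|=|z_4|$ and put $w=z_3z_4$. Then

$$(1-G_{34}w)(G_{12}-M_{1234}w)+s^2|w|+M_{134}M_{234}w^2\ge0 .$$

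The second claim gives $|M_{134}M_{234}|\le G_{34}s^2$. Hence $M'=M_{1234}+s^2$ satisfies

$$(1-G_{34}w)(G_{12}-M'w)+s^2(w+|w|)\ge0\qquad(w\in\mathbb R).$$

Letting $w\to-\infty$ shows $M'\ge0$. Dividing by $w>0$ and taking the infimum gives $(\sqrt{M'}-\sqrt{G_{12}G_{34}})^2\le2s^2$, which implies the last claim. ∎

Let $c_{xy}(\tau)$ be the sum of $G_{XY}$ over the four choices of signs, at time difference $\tau$. With $r_x=(a_x^\dagger-a_x)\Psi$, which is orthogonal to $\Psi$,

$$c_{xy}(\tau)=\langle r_x,e^{-|\tau|(K-E)}r_y\rangle\in[0,C].$$

The static transverse susceptibility is $\Gamma_{xy}=\Gamma_{yx}=\int_{\mathbb R} c_{xy}(\tau)\,d\tau$.

Let $O=a_u^\dagger a_v$, with $u=v$ allowed. Expand $\hat O$ in the $B$'s and use Lemma 2 and Eq. (3). For $X=(x,0,\pm)$ and $Y=(y,\sigma,\pm)$ we obtain

$$|\langle B_X\hat O(\tau)\rangle|\le C(c_{xu}+c_{xv})(\tau), \tag{6}$$

$$|\langle B_XB_Y\hat O(\tau)\rangle|\le C\big(s\sqrt{G_{XY}}+s^2\big),\qquad s^2=(c_{xu}+c_{xv})(\tau)\,(c_{yu}+c_{yv})(\tau-\sigma). \tag{7}$$

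The bound (7) also holds for $O=a_u$ or $a_u^\dagger$, with $v=u$. Taking $y=x$ and $\sigma=0$ shows that (6) remains true with $\hat n_x$ in place of $B_X$.

For a set of sites $R$, let $\partial R$ consist of both endpoints of every bond leaving $R$.

**Lemma 3.** *For $x\in R$,*

$$\lambda\sum_y\Gamma_{xy}=2\phi_x,\qquad \lambda\sum_{y\notin R}\Gamma_{xy}\le Ct\sum_{z\in\partial R}\Gamma_{xz},\qquad c_{xy}(\tau)^2\le C\Gamma_{xy}. \tag{8}$$

*The responses to a bond and to the source obey*

$$|\partial_{t_{uv}}\phi_x|+|\partial_{t_{uv}}\langle n_x\rangle|\le C(\Gamma_{xu}+\Gamma_{xv}), \tag{9}$$

$$|\partial_\lambda\phi_x|\le\frac{\phi_x}\lambda,\qquad|\partial_\lambda\langle n_x\rangle|\le\frac{C\phi_x}\lambda,\qquad|\partial_\lambda G_{XY}|\le\frac4\lambda\sqrt{G_{XY}\phi_x\phi_y}. \tag{10}$$

*For $y\notin R$ and $1\le T\le1/\lambda$,*

$$\Gamma_{xy}\le C|R|^2\Big[\frac{\phi_x}{\lambda T}+T^2\max_{z\in\partial R}\sup_\tau c_{xz}(\tau)\Big]\max_{z\in R\cup\partial R}\Gamma_{zy}. \tag{11}$$

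*Proof.* Let $N_R=\sum_{u\in R}n_u$. Then

$$[K,N_R]=J_R+\lambda\sum_{u\in R}(a_u^\dagger-a_u),\qquad J_R=\sum_{u\in R,\,v\notin R}t_{uv}(a_u^\dagger a_v-a_v^\dagger a_u). \tag{12}$$

Apply this to $\Psi$ and pair with $2(K-E)^{-1}r_x$. For any $x$ and $R$ this gives

$$\lambda\sum_{y\in R}\Gamma_{xy}=2\phi_x\mathbf 1_{x\in R}-2\langle r_x,(K-E)^{-1}J_R\Psi\rangle .$$

Taking the whole graph proves the first part of (8). Taking the complement of $R$ and using (6) proves the second.

The quantity $\langle r_x,(K-E)r_x\rangle$ is the expectation of a local double commutator, and is at most $C$ by (3). So $c_{xy}$ is nonnegative and $C$-Lipschitz in $\tau$, which proves the third part.

Under a perturbation $K-sO$, the $s$-derivative of a connected correlation is obtained by inserting $\int\hat O(\tau)\,d\tau$. Thus (9) follows from (6). The first two bounds in (10) follow from $G\ge0$, Eq. (6) and the first part of (8). For the third, Lemma 2 gives

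$$|\partial_\lambda G_{XY}|\le2\sqrt{G_{XY}}\sum_{z,\pm}\int\sqrt{G_{XZ}G_{YZ}}\,d\tau,\qquad Z=(z,\tau,\pm),$$

and we apply Cauchy-Schwarz and (8).

For (11), take $\sigma\neq0$ and let $A(\tau)=\langle B_XB_Y\hat N_R(\tau)\rangle$. This function jumps by $\pm G_{XY}$ at $\tau=0$. It is continuous at $\sigma$ because $y\notin R$. Integrating the derivative of $(1-|\tau|/T)A(\tau)$ therefore gives

$$G_{XY}\le\int_{-T}^T\big(|A|/T+|A'|\big)\,d\tau .$$

By (12) and (7), the right side is at most $C\sum_{i=1,2}\int(s\sqrt{G_{XY}}+s^2)\,d\omega_i$. Here $\omega_1$ gives weight $d\tau/T$ to each site of $R$, and includes the source terms since $\lambda\le1/T$. The measure $\omega_2$ gives weight $d\tau$ to each bond leaving $R$. Their masses are at most $C|R|$ and $C|R|T$. Solving the quadratic inequality and using Cauchy-Schwarz yields

$$G_{XY}\le C|R|\int s^2d\omega_1+C|R|T\int s^2d\omega_2 .$$

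Sum over signs, integrate over $\sigma$, and use the first part of (8). This is (11). ∎

### B. Screening by disorder

Let the $\nu_x$, $x\in\mathbb Z^d$, be independent, each uniform on an interval of length $2\Delta$ inside $[-\nu_{\max},\nu_{\max}]$. We remove the source in stages. Set

$$\lambda_0=t^{1/5},\qquad\lambda_{k+1}=\lambda_k^{11/10},\qquad\ell_k=\lambda_k^{-1/(100d)} .$$

Let $\Lambda(x,\ell)$ be the cube of sup-norm radius $\ell$ about $x$, and let $Q_k(x)=\Lambda(x,3\ell_k)$. From now on $t$ is small, so $\ell_0$ is large.

An *extension* of a cube is any model (2) containing it as an induced subgraph, with hopping $t$ and the given potentials inside it. By the degree bound, further bonds attach only to its outer layer.

A site $x$ is *$k$-good* if both of the following hold, and *$k$-bad* otherwise.

- **(G1)** In every extension of $Q_k(x)$ at source $\lambda_k$, we have $\sum_{y\notin\Lambda(x,\ell_k)}\Gamma_{xy}\le\lambda_k^2$.
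- **(G2)** In the isolated cube $Q_k(x)$ at $\lambda=0$, let $E_N$ be the lowest energy with $N$ particles. The two smallest terms of the sequence $(E_N)$ differ by $\gamma\ge|Q_k|\lambda_k^{1/10}$.

Goodness depends only on the potentials in $Q_k(x)$.

**Lemma 4.** *Let $x$ be $k$-good. In every extension of $Q_k(x)$, and for every $\lambda\in[\lambda_{k+1},\lambda_k]$,*

$$\phi_x\le C\lambda_k^{4/5},\qquad|\langle n_x\rangle-\langle n_x\rangle_{Q_k(x),\lambda_k}|\le C\lambda_k^{4/5}, \tag{13}$$

$$\Gamma_{xy}\le\tfrac12\max_{z\in Q_k(x)}\Gamma_{zy}\qquad\text{for }y\notin Q_k(x). \tag{14}$$

*Proof.* First take the isolated cube at source $\lambda_k$. Let $\Psi_\perp$ be the component of $\Psi$ outside the particle-number sector of lowest $E_N$. Since $a_y$ changes the particle number, (3) gives $\phi_y\le C\|\Psi_\perp\|$. Since $E\le\min_NE_N$,

$$\gamma\|\Psi_\perp\|^2\le2\lambda_k\sum_y\phi_y .$$

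Thus $\phi_x\le C\lambda_k|Q_k|/\gamma\le C\lambda_k^{9/10}$.

Next switch on the bonds joining the cube to the rest of the extension. Every intermediate model is an extension. By (G1) and (9), $\phi_x$ and $\langle n_x\rangle$ change by at most $C\lambda_k^2$.

Now lower the source. By (10), $\phi_x(\lambda)\le C\lambda_k^{19/10}/\lambda$. This and the second bound in (10) prove (13).

For $z\notin\Lambda(x,\ell_k)$, (G1) and (8) give $c_{xz}\le C\lambda_k$ at source $\lambda_k$. At the lower source, the last bound in (10) gives

$$\sqrt{c_{xz}}\le C\lambda_k^{1/2}+C\lambda_k^{19/20}\lambda_{k+1}^{-1/2}\le C\lambda_k^{2/5}.$$

Use (11) with $R=\Lambda(x,2\ell_k)$ and $T=\lambda_k^{-1/3}$. Its prefactor is at most $C\lambda_k^{-1/50}(\lambda_k^{1/30}+\lambda_k^{2/15})\le1/2$. ∎

**Lemma 5.** *For small $t$ and all $k$, each site is $k$-bad with probability at most $\ell_k^{-3d}$.*

*Proof.* We begin with (G2). Shifting all potentials in a cube $Q$ by $s$ replaces $E_N$ by $E_N-sN$. By (3), the function $\min_N(E_N-sN)$ has at most $C|Q|$ kinks in $[-1,2]$. If the gap at $s\in[0,1]$ is below $\eta\le1$, one of these kinks lies within $\eta$ of $s$. Such $s$ therefore have measure at most $C|Q|\eta$.

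The shift changes the law of the potentials by at most $|Q|s/(2\Delta)$ in total variation. Averaging over $s\in[0,\sqrt\eta]$ gives

$$\mathbb P(\gamma<\eta)\le C|Q|\sqrt\eta . \tag{15}$$

So (G2) fails with probability at most $C\ell_k^{-7d/2}$.

At $k=0$, (G1) always holds. Indeed, (8) with $R=\{x\}$ gives $\sum_{y\ne x}\Gamma_{xy}\le Ct/\lambda_0^2\le\lambda_0^2$. This starts the induction.

Suppose that all $k$-bad sites in $\Lambda(x,2\ell_{k+1})$ lie within distance $6\ell_k$ of each other. Take any extension of $Q_{k+1}(x)$ at source $\lambda_{k+1}$, and any $z\in\partial\Lambda(x,\ell_{k+1})$. At least one of the cubes of radius $\ell_{k+1}/3$ about $x$ and $z$ contains only $k$-good sites.

Iterate (14) from the center of that cube, $\lfloor\ell_{k+1}/(9\ell_k)\rfloor$ times. Since $\Gamma$ is symmetric and bounded by $C/\lambda_{k+1}$,

$$\Gamma_{xz}\le C\lambda_{k+1}^{-1}\,2^{-\ell_k^{1/10}/9}.$$

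This decays faster than every power of $\ell_k$. The second part of (8) then gives (G1) at level $k+1$.

Sites farther apart than $6\ell_k$ have disjoint cubes, so they are bad independently. The probability of being $(k+1)$-bad is therefore at most

$$C\ell_{k+1}^{2d}\ell_k^{-6d}+C\ell_{k+1}^{-7d/2}\le\ell_{k+1}^{-3d}.\qquad∎$$

### C. Equation of state

Consider (2) on the torus with $t_{xy}=t$. Put $\nu_x=\mu_e-\varepsilon_x$ on even sites and $\nu_x=\mu_o-\varepsilon_x$ on odd sites, where $\mu_{e,o}=\mu\pm h$. Define

$$P(\mu,h,\lambda)=-\lim_{L\to\infty}E/V,\qquad P(\mu,h)=P(\mu,h,0).$$

The limit exists almost surely and in mean. Indeed, cutting the torus into cubes of side $\ell$ changes $E/V$ by $O(1/\ell)$, and the cube energies are independent and bounded. By (3), convergence is locally uniform in the parameters. The function $P$ is convex, and it is even in $h$ by translation invariance of the disorder.

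Fix $0<\delta<\Delta$. Let $j_\pm(u)$ count the steps in $[u-w,u+w)$ with $w=\Delta\pm\delta$.

**Proposition 6.** *On any bounded set of $(\mu,h)$, the following hold for small $t$.*

*(i) $P(\mu,h,\lambda)-P(\mu,h)\le C\lambda^{1+1/40}$ for $\lambda\le\lambda_0$.*

*(ii) The sublattice densities $\rho_{e,o}=2\,\partial P/\partial\mu_{e,o}$ exist and are Lipschitz. Almost everywhere, with errors uniform as $t\to0$,*

$$\frac{j_-(\mu_e)}{2\Delta}-o(1)\le\frac{\partial\rho_e}{\partial\mu_e}\le\frac{j_+(\mu_e)}{2\Delta}+o(1),\qquad\frac{\partial\rho_e}{\partial\mu_o}=o(1).$$

*Also $\rho_e=\bar\rho(\mu_e)+o(1)$. The same statements hold with $e$ and $o$ exchanged.*

*(iii) If the windows of $\mu_e$ and $\mu_o$ are farther than $\delta$ from all steps, then $\partial_\mu P=[n(\mu_e)+n(\mu_o)]/2$ exactly.*

*Proof.* (i) A large torus extends $Q_k(x)$. For $\lambda\in[\lambda_{k+1},\lambda_k]$, Lemmas 4 and 5 give $\mathbb E\phi_x\le C\ell_k^{-3d}\le C\lambda^{1/40}$. Now integrate $-\partial_\lambda E=2\sum_x\phi_x$.

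(ii) Fix an even site $x$. Let $f_k(u,\alpha)$ be $\mathbb E\langle n_x\rangle$ in the isolated cube $Q_k(x)$ at source $\lambda_k$. Here the distribution of $\nu_x$ is centered at $u$, and the others are centered according to $\alpha=(\mu_e,\mu_o)$. Lemmas 4 and 5 give

$$|f_{k+1}-f_k|\le C\ell_k^{-3d}. \tag{16}$$

Hence $f_k$ converges uniformly to some $f$. On a large torus at source $\lambda_k$, the mean density at $x$ is likewise within $C\ell_k^{-3d}$ of $f_k(\mu_e,\alpha)$. Integrate over $\mu_e$, let $L\to\infty$, and then let $k\to\infty$. This shows $\rho_e=f(\mu_e,\alpha)$.

A second derivative of $f_k$ in $\alpha$ is a sum of at most $|Q_k|^2$ terms $\mathbb E\,\partial_{\nu_y}\partial_{\nu_z}\langle n_x\rangle$ with $y,z\ne x$. For $y\ne z$, integration over $\nu_y$ and $\nu_z$ leaves boundary values of $\langle n_x\rangle$, so the term is bounded by $C$. For $y=z$, use $\langle n_x\rangle=-\partial_{\nu_x}E$ to write

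$$\partial_{\nu_y}^2\langle n_x\rangle=\partial_{\nu_x}\partial_{\nu_y}\langle n_y\rangle,$$

and argue in the same way. Thus $|\partial_\alpha^2f_k|\le C\ell_k^{2d}$.

Apply the inequality $|\psi'|\le2\|\psi\|_\infty/s+s\|\psi''\|_\infty/2$ to $\psi=f_{k+1}-f_k$, with $s=\ell_k^{-13d/5}$. By (16),

$$|\partial_\alpha(f_{k+1}-f_k)|\le C\ell_k^{-2d/5}.$$

By (8) and (9), $f_0$ is within $Ct/\lambda_0\le\ell_0^{-3d}$ of its value without hopping, which is independent of $\alpha$. The same interpolation gives $|\partial_\alpha f_0|\le C\ell_0^{-2d/5}$. Summing over $k$, the Lipschitz constant of $f$ in $\alpha$ is $o(1)$.

It remains to vary $u$. Removing the bonds and the source at $x$ changes $E$ by at most $C(t+\lambda_0)$. Concavity of $E$ in $\nu_x$ then gives

$$n(\nu_x-\delta)-o(1)\le\langle n_x\rangle\le n(\nu_x+\delta)+o(1)$$

for every realization. Insert this into

$$2\Delta\,\partial_uf_k=\mathbb E\big[\langle n_x\rangle\mid\nu_x=u+\Delta\big]-\mathbb E\big[\langle n_x\rangle\mid\nu_x=u-\Delta\big].$$

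The derivative bounds follow. Since $\delta$ can be taken arbitrarily small, we also get $f=\bar\rho(u)+o(1)$.

(iii) Here constants may depend on $\delta$. Let $A_x=(Un_x-\nu_x)^{-1}a_x$. The commutator of the diagonal part of $K$ with $A_x$ is $-a_x$. The operator $[a_x^\dagger,A_x]$ is bounded and diagonal, and $[a_x,A_x]$ is a bounded diagonal operator times $a_x^2$. From $\langle[K,A_x]\rangle=0$ and the positivity of $\Psi$,

$$\phi_x\le C\lambda+Ct\sum_{y\sim x}\big(\phi_y+\langle a_y^\dagger a_x^2\rangle\big).$$

For two copies of $a_x$ at equal times, $G=\phi_x^2-\langle a_x^2\rangle\le\phi_x^2$. Lemma 2 therefore gives $\langle a_y^\dagger a_x^2\rangle\le C(\phi_x+\phi_y)$. For small $t$ it follows that $\max_x\phi_x\le C\lambda$, and the same holds at any hopping $t'\in[0,t]$.

By (8) and (9), $\langle N\rangle$ is then Lipschitz in $t'$, uniformly in $\lambda$. By (15) and Fubini's theorem, almost surely the lowest sector at $\lambda=0$ is unique for almost all $t'$, including $0$ and $t$. At these $t'$, $\langle N\rangle$ tends to its particle number as $\lambda\to0$. An integer-valued Lipschitz function on a dense subset of an interval is constant. So the ground state has $N=\sum_xn(\nu_x)$. ∎

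### D. Long-range interaction

For $\rho\in[1/2,3/2]$ define

$$g(\rho,h)=\max_\mu\,[\mu\rho-P(\mu,h)],\qquad\Phi(\rho,h)=g(\rho,h)+\frac{h^2}{4U_l}.$$

Write $P^0,g^0,\Phi^0$ for these functions at $t=0$. The hopping term lies between $\pm2dtN$, so $P^0(\mu-2dt,h)\le P(\mu,h)\le P^0(\mu+2dt,h)$. Hence

$$|g-g^0|\le2dt\rho . \tag{17}$$

Since $g$ is $\rho$-Lipschitz in $h$, minimizers of $\Phi$ satisfy $|h|\le2U_l\rho$. The corresponding maximizers $\mu$ stay bounded as $t\to0$. We apply Proposition 6 on a bounded set containing all these values in its interior.

**Proposition 7.** *For small $t$, almost surely, $e(\rho)=\min_h\Phi(\rho,h)$. The ground state distribution of $2U_lD/V$ concentrates on the set of minimizers, and $n_c\to0$.*

*Proof.* In this proof, limits and $o(\cdot)$ refer to $L\to\infty$.

*Fixed particle number.* Let $E_N(h)$ be the lowest energy of $K_0-hD$ with $N$ particles. Its ground state $\psi$ satisfies $\sum_x\langle n_x^2\rangle\le CV$, because its energy is $O(V)$. Use $a_x^\dagger\psi$ and $a_x\psi$ as trial states and sum over $x$. The summed excess energies are at most $CV$, and the summed squared norms are $N+V$ and $N$. Thus $|E_{N+1}(h)-E_N(h)|\le C$.

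Since $P$ is differentiable, a grand-canonical ground state at the maximizing $\mu$ has $\rho V+o(V)$ particles. It follows that $E_N(h)/V\to g(\rho,h)$, locally uniformly in $h$.

*Removing the cavity.* For every $h$,

$$K_0-hD+\frac{Vh^2}{4U_l}=H+\frac{U_l}V\Big(D-\frac{Vh}{2U_l}\Big)^2. \tag{18}$$

So the ground state energy $E_H$ of $H$ is at most $V\min\Phi+o(V)$.

For a self-adjoint operator $A$, let $W_s=(\pi V)^{-1/4}e^{-(A-s)^2/2V}$. Then

$$\int W_s^2\,ds=1,\qquad\int(A-s)^2W_s^2\,ds=\frac V2,\qquad\int W_sOW_s\,ds=\mathbb E_\xi\,e^{i\xi A}Oe^{-i\xi A}, \tag{19}$$

where $\xi$ is a centered Gaussian of variance $1/(2V)$.

Take $A=D$, and let $\psi_s$ be $W_s$ applied to the ground state of $H$. The last operation in (19) multiplies the hopping by $e^{-1/V}$ and leaves the diagonal terms unchanged. Put $h_s=2U_l\bar s/V$, where $\bar s$ is the point of $[-N,N]$ nearest to $s$. Equations (18) and (19) give

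$$\int\Big\langle\psi_s,\Big(K_0-h_sD+\frac{Vh_s^2}{4U_l}\Big)\psi_s\Big\rangle ds=E_H+O(1). \tag{20}$$

The left side is at least $V\int\|\psi_s\|^2\Phi(\rho,h_s)\,ds-o(V)$. Together with the upper bound on $E_H$, this proves the formula for $e$. It also shows that $h_s$ concentrates on the minimizers, and by (19) so does $2U_lD/V$.

*Absence of a condensate.* Let $\mu_s$ be a maximizer at $h_s$, and let $K_s=K_0-h_sD-\mu_sN$. Write $E_s(\lambda)$ for the ground state energy of $K_s-\lambda\Theta$ on Fock space, where $\Theta=\sum_x(a_x+a_x^\dagger)$. Equation (20) implies

$$\int\langle\psi_s,(K_s-E_s(0))\psi_s\rangle\,ds=o(V).$$

Apply (19) again to each $\psi_s$, now with $A=\Theta$ and outcome $s'$. Conjugation by $e^{i\xi\Theta}$ shifts each $a_x$ by $-i\xi$. After averaging over $\xi$, the energy changes by only $O(1)\|\psi_s\|^2$.

Because $E_s(\lambda)$ is even in $\lambda$, we have $K_s\ge E_s(\lambda)+\lambda\,{\rm sgn}(s')\Theta$. Integrating over both outcomes and using Proposition 6(i) gives

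$$\limsup\frac1V\int\langle\psi_s,|\Theta|\psi_s\rangle\,ds\le C\lambda^{1/40}.$$

Let $\lambda\to0$. Since $\langle\Theta^4\rangle\le CV^4$ in normalized $N$-particle states, the average of $\Theta^2$ over the $\psi_s$ is $o(V^2)$.

At fixed $N$, $\langle\Theta^2\rangle=V+2\sum_{xy}\langle a_x^\dagger a_y\rangle$. The ground state of $H$ has entries $\Omega_{xy}=\langle a_x^\dagger a_y\rangle\ge0$, and the first use of (19) multiplied each by at least $e^{-1/V}$. Hence $\sum_{xy}\Omega_{xy}=o(V^2)$.

Finally, the energy bound gives $\sum_{xy}\Omega_{xy}^4\le(\sum_x\langle n_x^2\rangle)^2\le CV^2$. Hölder's inequality yields ${\rm tr}\,\Omega^2=o(V^2)$, so $n_c\to0$. ∎

This proves part (a) of the theorem.

### E. Phase boundaries

**Atomic limit.** At $t=0$ the sublattices are independent. Legendre duality gives

$$g^0(1,h)=g^0(1,0)+\min_{|m|\le1}[F(m)-hm]. \tag{21}$$

The minimizers of $\Phi^0(1,\cdot)$ are therefore $h=2U_lm$, where $m$ minimizes $F(m)-U_lm^2$. The slope of $\bar\rho$ is the number of steps in the window divided by $2\Delta$. If the windows at densities $1\pm m$ contain $j_e$ and $j_o$ steps, then

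$$F''(m)=\Delta\,(1/j_e+1/j_o). \tag{22}$$

For $\Delta<U/2$, Eq. (4) gives $F=(U/2-\Delta)|m|+\Delta m^2$. The minimizer is $m=0$ for $U_l<U/2$, and $|m|=1$ for $U_l>U/2$.

For $\Delta>U/2$, unit density corresponds to $\mu+\Delta=2\Delta/j+U(j-1)/2$, with $j$ as in the theorem. This window contains exactly $j$ steps, and neither endpoint is a step.

For $U/2<\Delta\le U$, put $m_1=1-U/(2\Delta)$ and $m_2=U/(2\Delta)$. Then $F'(0)=0$, and counting steps gives

| Range of $m$ | $(0,m_1)$ | $(m_1,m_2)$ | $(m_2,1)$ |
|---|---|---|---|
| $(j_e,j_o)$ | $(2,2)$ | $(1,1)$ | $(2,1)$ |
| $F''$ | $\Delta$ | $2\Delta$ | $3\Delta/2$ |

These two expressions for $F$ prove (5).

In the region of part (e), the piecewise linear function $F'(m)-2U_lm$ is negative on $(0,m_1]$. At $m_2$ it exceeds $(2\Delta-U)(U-\Delta)/(2\Delta)>0$, and at $1$ it equals $3U/4+\Delta/2-2U_l>0$. The minimizers are therefore $\pm m_*$, with

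$$m_*=\frac{2\Delta-U}{4(\Delta-U_l)}\in(m_1,m_2). \tag{23}$$

**Proof of (b).** Define

$$\frac1{4U_c(t)}=\sup_{h\ne0}\mathcal R_t(h),\qquad \mathcal R_t(h)=\frac{g(1,0)-g(1,h)}{h^2}.$$

If $U_l<U_c(t)$, then $h=0$ is the only minimizer of $\Phi(1,\cdot)$. If $U_l>U_c(t)$, the compact set of minimizers excludes $0$. Proposition 7 gives the two statements about $S$. Equation (21) gives $U_c(0)=U_c^0$.

By (17), $\mathcal R_t\to\mathcal R_0$ uniformly on $|h|\ge h_1$, for any $h_1>0$. For smaller fields, choose a maximizer $\mu_t$ in $g(1,0)$ as follows.

- If $\Delta<U/2$, Proposition 6(iii) allows $\mu_t=U/2$. Set $\chi=0$.
- If $\Delta>U/2$, any choice converges to the unique atomic maximizer. Set $\chi=j/(2\Delta)$.

Fix $h_1$ so small that all window endpoints stay away from the steps for $|h|\le h_1$. Proposition 6(ii) and evenness in $h$ give

$$g(1,0)-g(1,h)\le P(\mu_t,h)-P(\mu_t,0)\le\tfrac12(\chi+o(1))h^2 .$$

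Thus $\mathcal R_t\le\chi/2+o(1)$ for $0<|h|\le h_1$, where $\mathcal R_0=\chi/2$. It follows that $\sup\mathcal R_t\to\sup\mathcal R_0$.

**Proof of (c).** Let $\Delta<U/2$. For small $t$ and $\rho$ near 1, Eq. (17) places all minimizers near the atomic ones. These are $h=0$ if $U_l<U/2$, and $h=\pm2U_l$ if $U_l>U/2$.

Take a short interval $I$ of chemical potentials, centered at $U/2$ in the first case and at $3U/2-2U_l$ in the second. Both windows then avoid the steps, with occupations $(1,1)$ or $(2,0)$. Proposition 6(iii) shows that every $\mu\in I$ is a maximizer for $g(1,h)$. Therefore

$$e(\rho)\ge e(1)+\mu(\rho-1)\qquad(\mu\in I).$$

Using the two endpoints of $I$ gives $\delta^2e(r)\ge|I|\,r$, so there is a gap.

Now let $\Delta>U/2$. Take an optimal pair $(\mu,h)$ at $\rho=1$. Then $\bar\rho(\mu+|h|)\ge1-o(1)$, so the window of $\mu+|h|$ reaches above $U/2$. Its length exceeds $U$, so it contains a step even after narrowing by a small fixed $\delta$.

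Proposition 6(ii) gives $\partial_\mu^2P\ge1/(4\Delta)-o(1)$ nearby, and hence $\partial_\rho^2g\le5\Delta$. Using this same $h$ at densities $1\pm r$ gives $\delta^2e(r)\le5\Delta r^2$. There is no gap.

**Proof of (d) and (e).** In both cases the atomic problem has a unique optimal pair $(\mu_*,h_*)$ with $h_*\ge0$. In (d), $h_*=0$ and both windows contain $j$ steps; set $\chi=j/(2\Delta)$. In (e), $h_*=2U_lm_*$ and both contain one step; set $\chi=1/(2\Delta)$. No endpoint is a step. We also have $2U_l\chi<1$, because $U_c^0\le\Delta/j$ in (d) and $U_l<\Delta$ in (e).

For small $t$ and $\rho$ near 1, every optimal pair with $h\ge0$ lies near $(\mu_*,h_*)$. There $P$ is strictly convex in $\mu$, so the pair solves

$$\partial_\mu P=\rho,\qquad\partial_hP-\frac h{2U_l}=0 .$$

By Proposition 6(ii), the left sides are an affine map with matrix ${\rm diag}(\chi,\ \chi-1/(2U_l))$, plus a remainder with Lipschitz constant $o(1)$. The matrix is invertible. So the solution is unique and Lipschitz in $\rho$, and the difference quotients of $\mu(\rho)$ equal $1/\chi+o(1)$.

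Stationarity gives $e'(\rho)=\mu(\rho)$, and hence $\kappa=\chi+o(1)$. In (d), part (b) gives $S\to0$. In (e), the minimizers are $\pm h$, and Proposition 7 gives $\sqrt S\to h/(2U_l)=m_*+o(1)$. This completes the proof of the theorem. ∎

## V. Conclusion

All four insulating phases reported for the cavity model in Ref. [5] exist in the thermodynamic limit at nonzero hopping, and a sharp transition separates the two glasses. The DS also occurs for $U/4<U_l<U/2$, where the weakly disordered system is a Mott insulator. Once $\Delta$ exceeds $U/2$, both empty and doubly occupied sites become available at arbitrarily small cost. They give a staggered susceptibility close to $1/\Delta$, which the cavity turns into order.

The theorem also implies a second re-entrance. For $U<\Delta<3U/2$, Eq. (22) gives $F''=\Delta$ up to $m=3U/(2\Delta)-1$, then $5\Delta/6$ up to $m=1-U/(2\Delta)$, and at least $4\Delta/3$ beyond. Thus $U_c^0\ge5\Delta/12$ there, whereas $U_c^0\le\Delta/3$ for $3U/2<\Delta<3U$. For $U/2<U_l<5U/8$, the crystal is therefore absent when $12U_l/5<\Delta<3U/2$ and returns when $3U/2<\Delta<3U_l$.

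At $U=30t$ and $U_l=16t$, the limiting formulas put the DW–DS boundary at $\Delta=15t$ and the first melting between $32t$ and $33t$. The simulations gave about $16t$ and $32t$ [5]. This comparison is only indicative, since the proof requires a far smaller hopping.

We have not treated the superfluid and supersolid phases, the winding-number stiffness, or the nearest-neighbor model of Ref. [5]. The order of the transitions also remains open, as does the sign of the DS compressibility outside the region of part (e).
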